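\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\NA}{\operatorname{NA}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{Generic norm attainment and the Daugavet property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Banach space is $1$-complemented in a Banach space $X$ with the Daugavet property such that, for every Banach space $Y$, the norm attaining operators form a residual subset of $L(X,Y)$. Norms of this kind exist arbitrarily close to the supremum norm of a suitable space of continuous functions. We also show that $X$ is a generic continuity space if, and only if, $X\oplus\ell_2(\Gamma)$ is a dual differentiation space for every set $\Gamma$.
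\end{abstract}

\maketitle

\section{Introduction}

A Banach space $X$ has the Daugavet property if $\|I+T\|=1+\|T\|$ for every rank one operator $T$ on $X$. By \cite{KSSW}, this happens exactly when
$$\sup_{z\in S}\|x+z\|=2$$
for every norm one vector $x$ and every slice $S$ of the unit ball. So it is a very strong way for the ball to fail dentability.

Dentability has been tied to norm attainment since the work of Lindenstrauss \cite{L} and Bourgain \cite{B}. A space $X$ has property A if the set $\NA(X,Y)$ of norm attaining operators is dense in $L(X,Y)$ for every $Y$. If such a space has a locally uniformly rotund (LUR) renorming, then its ball is the closed convex hull of its strongly exposed points \cite{L}. For functionals, where density is automatic, the relevant hypothesis is that the set $\NA(X)$ of norm attaining functionals be residual. If $X$ is separable, this forces the ball to be dentable, by a theorem of Bourgain and Stegall \cite[Theorem 3.5.5]{Bo}, and the dual norm to be Fr\'echet differentiable on a dense set \cite{GMZ}. The same is true whenever $X$ has an LUR renorming \cite{MT}. Without any renorming hypothesis, Kenderov, Moors and Sciffer \cite{KMS} proved that $\NA(C(L))$ is meagre for every infinite compact space $L$. Thus $\NA(X)$ fails to be residual for all separable spaces with the Daugavet property, and also for $L_\infty[0,1]$ and $\ell_\infty/c_0$.

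Our first purpose is to decide whether the Daugavet property alone rules out generic norm attainment. Theorem \ref{main} shows that it does not: there are spaces $X$ with the Daugavet property for which $\NA(X,Y)$ is residual for every $Y$, and they can contain any prescribed Banach space as a $1$-complemented subspace. In particular, the Daugavet property is compatible with property A. It follows that questions (Q2) and (Q3) of Jung, Mart\'{\i}n and Rueda Zoca \cite{JMR}, on absolutely strongly exposing operators, have negative answers even among spaces with the Daugavet property (Corollary \ref{cor}).

Our second purpose is to locate the spaces in which generic norm attainment does force small slices. Giles, Kenderov, Moors and Sciffer \cite{GKMS} studied two classes in this connection. The space $X$ is a \emph{dual differentiation} (DD) space if every continuous convex function on an open convex subset of $X^*$ which has a subgradient in $X$ at the points of a residual set is Fr\'echet differentiable on a dense set. It is a \emph{generic continuity} (GC) space if every minimal $w^*$-cusco from a complete metric space into $X^{**}$ whose values meet $X$ on a residual set is single valued and norm upper semicontinuous on a residual set. Every GC space is DD, and spaces with the Radon--Nikod\'ym property or with an LUR renorming are GC \cite{GKMS}; see also \cite{KM} and \cite[Section 4]{JMR}. Theorem \ref{GC} gives a converse: the two classes coincide once Hilbert summands are allowed.

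All Banach spaces are real. We write $B_X$ and $S_X$ for the unit ball and the unit sphere of $X$. A slice of a set is a nonempty intersection of it with an open half-space. A $w^*$-cusco is a $w^*$-upper semicontinuous map with nonempty, convex, $w^*$-compact values. An ordinal is identified with the set of its predecessors, and countable sets may be finite or empty.

\section{Main results}

\begin{theorem}\label{main}
For every Banach space $E\neq\{0\}$ there is a Banach space $(X,|\cdot|)$ such that:
\begin{enumerate}
\item[i)] For every $x\in S_X$ and every slice $S$ of $B_X$ there is $z\in S$ with $|x+z|=2$. In particular, $X$ has the Daugavet property.
\item[ii)] $\NA(X,Y)$ contains a dense $G_\delta$ subset of $L(X,Y)$ for every Banach space $Y$.
\item[iii)] $E$ is isometric to a $1$-complemented subspace of $X$.
\end{enumerate}
\end{theorem}

We first describe $X$ and prove two lemmas. The unit ball is generated by attaching new coordinates to the points of a smaller ball, as in Schachermayer's renormings with property $\alpha$ \cite{S}. Here the operation is repeated along all countable ordinals, so that the generating set is indexed by a tree in which countable chains have upper bounds. Such trees are familiar from the work of Haydon \cite{Ha}.

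Fix $0<\delta<1$ and a cardinal $\kappa\geq\max\{\aleph_2,\operatorname{card}E\}$ with $\kappa^{\aleph_0}=\kappa$. By K\"onig's theorem, countable subsets of $\kappa$ are bounded in $\kappa$. Let $K$ be the set of finite sequences of elements of $\kappa$, including the empty sequence $\emptyset$. For a countable set $A\subset\kappa$ and $k\in K$, let $r_Ak$ be the longest initial segment of $k$ whose terms all lie in $A$. In the space $\ell_\infty(K,E)$ put
$$P_Ax=x\circ r_A,\qquad X_A=\{x:P_Ax=x\},\qquad X=\bigcup_{A\ \mathrm{countable}}X_A.$$
As $X_A\subset X_{A'}$ for $A\subset A'$, the set $X$ is a closed subspace of $\ell_\infty(K,E)$.

A \emph{label} is a quadruple $(A,a,u,h)$, where
$$u\subset A\subset\kappa,\quad A\text{ is countable},\quad a,h\in X_A,\quad \|a\|_\infty\leq\delta,\quad \|h\|_\infty=\|h(\emptyset)\|=1.$$
There are $\kappa$ labels. We assign to each $s<\kappa$ a label $(A_s,a_s,u_s,h_s)$ in such a way that $A_s\subset s$ and every label is used $\kappa$ times. To do so, split $\kappa$ into pieces of cardinality $\kappa$, one for each label. Give the label $(A,a,u,h)$ to the elements $s$ of its piece with $A\subset s$, and give any label with empty first entry to the remaining ones.

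Call a countable set $A$ \emph{saturated} if $A_s\subset A$ for every $s\in A$. Every countable set is contained in a saturated one. For $s<\kappa$ put
$$O_s=\{k\in K:\text{the first term of $k$ outside $A_s$ exists and equals $s$}\}.$$
Each $k$ lies in finitely many of these sets. For $a\in X$ and a countable set $u\subset\kappa$ define
$$w(a,u)(k)=\begin{cases}h_s(k)&\text{if $s$ is the largest element of $u$ with $k\in O_s$,}\\ a(k)&\text{if there is no $s\in u$ with $k\in O_s$.}\end{cases}$$
Suppose that $A$ is saturated. If $s\in A$, then $h_s\in X_A$, and $k\in O_s$ if and only if $r_Ak\in O_s$. If $s\notin A$, then $r_Ak\notin O_s$. Hence
\begin{equation}\label{proj}
P_Aw(a,u)=w(P_Aa,u\cap A).
\end{equation}
Taking $A$ large enough, we see that $w(a,u)\in X$.

A pair $(a,u)$ as above is \emph{admissible} if $\|a\|_\infty\leq\delta$ and
$$a_s=a,\qquad u_s=u\cap s\qquad\text{for every }s\in u.$$
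Admissibility is preserved when $u$ is replaced by an initial segment. Also, if $(a,u)$ is admissible and $(a_s,u_s)=(a,u)$, then $(a,u\cup\{s\})$ is admissible, because $u\subset A_s\subset s$. Let
$$W=\{w(a,u):(a,u)\text{ admissible}\},$$
$$W_s=\{w(a,u):(a,u)\text{ admissible},\ s\in u\}.$$
The set $W$ lies in the unit ball of $\|\cdot\|_\infty$, and it contains every $a=w(a,\emptyset)$ in $X$ with $\|a\|_\infty\leq\delta$. So its closed absolutely convex hull is the unit ball of a norm $|\cdot|$ on $X$ with
\begin{equation}\label{equiv}
\|x\|_\infty\leq|x|\leq\delta^{-1}\|x\|_\infty .
\end{equation}
From now on $X$ carries this norm. Thus $\|T\|=\sup_{w\in W}\|Tw\|$ for every operator $T$ defined on $X$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[a)] If $A$ is saturated, then $P_A(W)\subset W$.
\item[b)] Let $\langle s\rangle$ be the sequence whose only term is $s$. Then $w(\langle s\rangle)=h_s(\emptyset)$ for $w\in W_s$, and $\|w(\langle s\rangle)\|\leq\delta$ for $w\in W\setminus W_s$.
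\item[c)] If $W_{s_n}\cap W_{s_m}\neq\emptyset$ for all $n,m\in\mathbb N$, then $\bigcap_nW_{s_n}\neq\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
a) Let $(a,u)$ be admissible. If $u\cap A=\emptyset$, then \eqref{proj} gives $P_Aw(a,u)=P_Aa\in W$. Otherwise, for every $s\in u\cap A$ we have $a=a_s\in X_A$ and $u\cap s\subset A_s\subset A$. So $u\cap A$ is an initial segment of $u$, and $P_Aw(a,u)=w(a,u\cap A)\in W$.

b) The sequence $\langle s\rangle$ belongs to $O_t$ exactly when $t=s$. Moreover $h_s(\langle s\rangle)=h_s(\emptyset)$, since $s\notin A_s$. So $w(a,u)(\langle s\rangle)$ equals $h_s(\emptyset)$ if $s\in u$, and $a(\langle s\rangle)$ otherwise. This proves b), and shows that $w(a,u)$ determines $u$ when $(a,u)$ is admissible.

c) For any $n,m$ there is an admissible pair $(a,u)$ with $s_n,s_m\in u$. Hence all the $a_{s_n}$ are equal to the same $a$. Furthermore, if $v_n=u_{s_n}\cup\{s_n\}$, then each $(a,v_n)$ is admissible, and of any two sets $v_n$ one is an initial segment of the other. So $(a,\bigcup_nv_n)$ is admissible, and the corresponding vector lies in every $W_{s_n}$.
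\end{proof}

The next lemma is the place where we need $\kappa\geq\aleph_2$. Its proof includes a simple case of the free set theorem \cite{H}.

\begin{lemma}\label{flat}
Let $F\in X^*$ and let $(A,a,u,h)$ be a label with $(a,u)$ admissible. Then there is $s<\kappa$ carrying this label such that $F(w)=F(w(a,u))$ for every $w\in W_s$.
\end{lemma}

\begin{proof}
Assume the contrary. Then there are $\varepsilon>0$, a set $M$ of $\aleph_2$ ordinals carrying the label and, for each $s\in M$, an admissible pair $(a,v^s)$ with $s\in v^s$ such that
$$d_s=w(a,v^s)-w(a,u)\quad\text{satisfies}\quad|F(d_s)|\geq\varepsilon .$$
We have $v^s\cap s=u$. Put $D_s=v^s\setminus u$. Then $\|d_s\|_\infty\leq2$, and $d_s$ vanishes outside $\bigcup_{t\in D_s}O_t$. If $t\in D_s$, then $s$ is the least element of $(u_t\cup\{t\})\setminus u$. So the sets $D_s$ are pairwise disjoint, and therefore
$$N(s)=\{s\}\cup\{s'\in M: D_{s'}\cap A_t\neq\emptyset\text{ for some }t\in D_s\}$$
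is countable.

Suppose that $k\in O_t\cap O_{t'}$ with $t\neq t'$. If the first occurrence of $t$ in $k$ precedes that of $t'$, then $t\in A_{t'}$; otherwise $t'\in A_t$. Consequently $d_s$ and $d_{s'}$ have disjoint supports whenever
\begin{equation}\label{free}
s\notin N(s')\quad\text{and}\quad s'\notin N(s).
\end{equation}

Fix $\aleph_1$ elements of $M$. For every $s'\in M$, one of them lies outside $N(s')$. So one of them, say $s_1$, lies outside $N(s')$ for $\aleph_2$ values of $s'$. Removing $N(s_1)$ from these values, we get a set $M_1$ of cardinality $\aleph_2$ such that \eqref{free} holds for $s=s_1$ and all $s'\in M_1$. Repeating the argument inside $M_1$, and so on, we obtain $s_1,s_2,\ldots\in M$ such that the vectors $d_{s_j}$ have pairwise disjoint supports. For suitable signs,
$$n\varepsilon\leq F\Big(\sum_{j=1}^n\pm d_{s_j}\Big)\leq\frac{2\|F\|}{\delta}\qquad\text{for every }n,$$
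which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
i) Let $|x|=1$ and let $S=\{z\in B_X:F(z)>\alpha\}$ be a slice. It meets $W\cup(-W)$. Replacing $x$ and $S$ by $-x$ and $-S$ if necessary, we may assume that $w_0=w(a,u)\in S$ for some admissible pair $(a,u)$. Take $f\in S_{X^*}$ with $f(x)=1$, and a saturated set $A$ with $u\subset A$ and $a,x\in X_A$.

The function $x$ is constant on $\{k:r_Ak=\emptyset\}$, and its value there is a convex combination of two points of $S_E$. Replacing that value by each of them, we write $x$ as a convex combination of two functions $h\in X_A$ with $\|h\|_\infty=\|h(\emptyset)\|=1$. Fix one of these with $f(h)\geq1$. By Lemma \ref{flat} there is $s$ with label $(A,a,u,h)$ such that $F=F(w_0)$ on $W_s$. Then
$$z=w(a,u\cup\{s\})\in W_s\subset S.$$

Let $k'$ denote the sequence $r_Ak$ followed by $s$, and define $Q:X\to X_A$ by $(Qv)(k)=v(k')$. As $s\notin A$, we have $r_Ak'=r_Ak$, so $Q$ is the identity on $X_A$. We compute $Q$ on a vector $w=w(b,v)$, where $(b,v)$ is admissible.

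First let $s\in v$. Then $b=a$, and $v\cap A=u$ because $u\subset A\subset s$. So $P_Aw=w_0$ by \eqref{proj}. Also $k'\in O_s$ and $s$ is the largest term of $k'$, whence $w(k')=h(k')=h(k)$. That is, $Qw=h$.

Now let $s\notin v$. For $t\in v$ we have $k'\in O_t$ if and only if $r_Ak\in O_t$, and this requires $t\in A$. If $v\cap A=\emptyset$, then $Qw=Qb$, which has supremum norm at most $\delta$ and so lies in $W$. If $v\cap A\neq\emptyset$, then $b$ and all the $h_t$ with $t\in v\cap A$ belong to $X_A$, and hence $Qw=P_Aw$. In either case, Lemma \ref{basic} a) shows that both $P_Aw$ and $Qw$ lie in $W$.

Since $f(w_0)\leq1\leq f(h)$, there is $\lambda\in[0,1]$ with $(1-\lambda)f(w_0)+\lambda f(h)=1$. Put
$$g=(1-\lambda)\,f\circ P_A+\lambda\, f\circ Q.$$
We have shown that $g=1$ on $W_s$ and that $|g(w)|\leq1$ for $w\in W\setminus W_s$. Thus $\|g\|\leq1$, and $|x+z|\geq g(x)+g(z)=2$.

\medskip

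ii) We may assume that $Y\neq\{0\}$. For $n\in\mathbb N$, let $G_n$ be the set of those $T\in L(X,Y)$ for which there is $s<\kappa$ with
\begin{equation}\label{Gn}
\sup_{w\in W\setminus W_s}\|Tw\|<\|T\|\qquad\text{and}\qquad\inf_{w\in W_s}\|Tw\|>\|T\|-\frac1n .
\end{equation}
Each $G_n$ is open. Suppose that $T\in\bigcap_nG_n$, and let $s_n$ satisfy \eqref{Gn} for $n$. The first inequality shows that $W\setminus W_{s_n}$ and $W\setminus W_{s_m}$ never cover $W$. By Lemma \ref{basic} c) there is $w\in\bigcap_nW_{s_n}$, and the second inequality gives $\|Tw\|=\|T\|$. So $\bigcap_nG_n\subset\NA(X,Y)$, and it remains to see that $G_n$ is dense. As in \cite{L}, we use a rank one perturbation.

Take $T\neq0$, $r>0$ and $0<\eta<\min\{\|T\|,\,r(1-\delta),\,1/n\}$. Choose an admissible pair $(a,u)$ such that $w_0=w(a,u)$ satisfies $\|Tw_0\|>\|T\|-\eta$. Put $y=Tw_0/\|Tw_0\|$ and take $y^*\in S_{Y^*}$ with $y^*(y)=1$. Complete $(a,u)$ to a label $(A,a,u,h)$, for instance with $h$ constant. By Lemma \ref{flat} there is $s$ with this label such that $y^*(Tw)=\|Tw_0\|$ for every $w$ in the nonempty set $W_s$. Take $e^*\in S_{E^*}$ with $e^*(h(\emptyset))=1$, and define
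$$T'x=Tx+r\,e^*\big(x(\langle s\rangle)\big)\,y .$$
Then $\|T'-T\|\leq r$ by \eqref{equiv}. By Lemma \ref{basic} b),
$$\inf_{w\in W_s}\|T'w\|\geq\|Tw_0\|+r>\|T\|+r-\eta,$$
$$\sup_{w\in W\setminus W_s}\|T'w\|\leq\|T\|+r\delta<\|T\|+r-\eta .$$
As $\|T'\|\leq\|T\|+r$, it follows that $T'\in G_n$.

\medskip

iii) The subspace $X_\emptyset$ consists of the constant functions. By \eqref{proj}, $\|P_\emptyset w\|_\infty\leq\delta$ for $w\in W$, so $\|P_\emptyset x\|_\infty\leq\delta|x|$ for all $x$. Together with \eqref{equiv}, this shows that $|x|=\delta^{-1}\|x\|_\infty$ on $X_\emptyset$ and that $P_\emptyset$ has norm one.
\end{proof}

An operator $T\in L(X,Y)$ is absolutely strongly exposing if there is $x_0\in B_X$ such that every sequence $(x_n)$ in $B_X$ with $\|Tx_n\|\to\|T\|$ converges to $x_0$ after a change of signs. In that case $x_0$ is a strongly exposed point of $B_X$. Questions (Q2) and (Q3) of \cite{JMR} ask whether these operators are dense when $X$ has property A, respectively when $\NA(X,Y)$ is residual.

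\begin{corollary}\label{cor}
There is a compact space $L$, with $C(L)$ of density character at most $\max\{2^{\aleph_0},\aleph_2\}$, such that for every $\varepsilon>0$ the space $C(L)$ has a renorming $X=(C(L),|\cdot|)$ with $\|\cdot\|_\infty\leq|\cdot|\leq(1+\varepsilon)\|\cdot\|_\infty$ and the following properties.
\begin{enumerate}
\item[i)] $X$ has the Daugavet property, and $\NA(X,Y)$ is residual for every $Y$.
\item[ii)] The norm of $X^*$ is octahedral, hence nowhere Fr\'echet differentiable, and no operator defined on $X$ is absolutely strongly exposing.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $E=\mathbb R$ and $\delta=(1+\varepsilon)^{-1}$. Let $\kappa=\max\{2^{\aleph_0},\aleph_2\}$, which satisfies $\kappa^{\aleph_0}=\kappa$ by Hausdorff's formula. Then $(X,\|\cdot\|_\infty)$ is a closed unital subalgebra of $\ell_\infty(K)$ which has cardinality $\kappa$ and does not depend on $\delta$. So it is a $C(L)$ space, and i) follows from Theorem \ref{main} and \eqref{equiv}. The dual of a space with the Daugavet property has an octahedral norm \cite{BLR}. Finally, all slices of $B_X$ have diameter $2$, so $B_X$ has no strongly exposed points.
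\end{proof}

\begin{remark}
The value $\varepsilon=0$ cannot be reached for any infinite compact space, because $\NA(C(L))$ is meagre for the supremum norm \cite{KMS}.
\end{remark}

The spaces above are not DD, as their dual norms show. We turn to the general mechanism behind this. A map $\varphi$ from a topological space $Z$ into $X$ is \emph{hyperplane minimal} (see \cite{MG}) if, whenever $U\subset Z$ is open, $f\in X^*$ and $f(\varphi(z))>\alpha$ for some $z\in U$, the inequality $f\circ\varphi>\alpha$ holds on some nonempty open subset of $U$.

\begin{theorem}\label{GC}
For a Banach space $X$, the following are equivalent:
\begin{enumerate}
\item[i)] $X$ is a GC space.
\item[ii)] Every hyperplane minimal map from a nonempty complete metric space into $X$ has a point of norm continuity.
\item[iii)] $X\oplus\ell_2(\Gamma)$ is a DD space for every set $\Gamma$.
\item[iv)] For every set $\Gamma$, every equivalent norm on $X\oplus\ell_2(\Gamma)$ whose norm attaining functionals are residual has a dentable unit ball.
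\end{enumerate}
\end{theorem}

The new implication is iv)$\Rightarrow$ii). The others use standard arguments on minimal maps, as in \cite{GKMS,MG}, and we include them for the reader's convenience. The next lemma contains the construction that we need.

\begin{lemma}\label{nest}
Let $Z$ be a nonempty complete metric space, let $\varepsilon>0$, and let $\varphi:Z\to B_X$ be hyperplane minimal, with $\diam\varphi(U)>\varepsilon$ for every nonempty open set $U$. Then, for some set $\Gamma$, the space $X\oplus\ell_2(\Gamma)$ has an equivalent norm whose norm attaining functionals are residual and whose unit ball is not dentable.
\end{lemma}

\begin{proof}
A \emph{nest} is a sequence $b=(U_1,U_2,\ldots)$ of nonempty open sets with $\overline{U_{k+1}}\subset U_k$ and $\diam U_k\leq1/k$. Its intersection is a single point $z_b$. Put $b|k=(U_1,\ldots,U_k)$, and let $\Sigma$ be the set of all these finite sequences, including the empty one. Every point of $U_m$ equals $z_c$ for some nest $c$ with $c|m=b|m$.

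Take a set $\Gamma$ of cardinality at least that of $X$ and of $\Sigma$. Let $D$ be the set of pairs $(x,h)\in B_X\times\frac14B_{\ell_2(\Gamma)}$ such that $h$ is finitely supported and has rational coordinates. List $D$ as $(x_i,h_i)_{i\in I}$, where $I=D\times\mathbb N$ and each element appears infinitely often. Choose distinct vectors $e_{i,s}$, for $i\in I$ and $s\in\Sigma$, from the unit vector basis of $\ell_2(\Gamma)$, and let $e_{i,s}^*$ be the corresponding coordinate functionals on $X\oplus\ell_2(\Gamma)$. Define
$$w(i,b)=\Big(x_i+\varphi(z_b),\ h_i+\sum_{k=0}^\infty2^{-k}e_{i,b|k}\Big),$$
and let $B$ be the closed absolutely convex hull of these vectors. Clearly $B\subset2B_X\times3B_{\ell_2(\Gamma)}$.

Let $F=(f,g)$ be a functional on $X\oplus\ell_2(\Gamma)$, and fix a nest $b$. When $i$ runs through the repetitions of a given $d\in D$, the numbers $F(w(i,b))$ tend to $F(d)+f(\varphi(z_b))$. As $D$ is symmetric, we get $\sup_BF\geq\sup_DF=\|f\|+\|g\|/4$. Hence $B$ is the unit ball of an equivalent norm. We write $|\cdot|$ for this norm and for its dual norm.

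Consider a slice $S=\{v\in B:F(v)>\alpha\}$. After a change of sign, there are $i$, $b=(U_k)$ and $\eta>0$ with $F(w(i,b))>\alpha+2\eta$. Choose $m\geq1$ with $2^{1-m}\|g\|<\eta$, and a nonempty open set $V\subset U_m$ on which $f\circ\varphi>f(\varphi(z_b))-\eta$. Then $w(i,c)\in S$ whenever $c|m=b|m$ and $z_c\in V$. The first coordinates of these vectors fill the set $x_i+\varphi(V)$. So $S$ has $|\cdot|$-diameter at least $\varepsilon/2$, and $B$ is not dentable.

For $i\in I$ and $s\in\Sigma$, let $[i,s]$ be the set of pairs $(i,b)$ such that $b$ extends $s$. Let $G_n$ be the open set of those $F$ for which there are $i\in I$ and $s\in\Sigma$ of length at least $n$ with
$$\sup_{(j,c)\notin[i,s]}|F(w(j,c))|<|F|,\qquad\inf_{(i,c)\in[i,s]}|F(w(i,c))|>|F|-2^{-n}.$$
If $F\in\bigcap_nG_n$, the corresponding sets $[i_n,s_n]$ intersect pairwise. So the $i_n$ are all equal to some $i$, and the $s_n$ are initial segments of a single nest $b$. Then $|F(w(i,b))|=|F|$. It remains to prove that $G_n$ is dense.

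Let $F=(f,g)$ with $g$ finitely supported, and let $0<r<1$. As $G_n$ is symmetric, we may assume that $F(w(i,b_0))>|F|-r/2$ for some $(i,b_0)$. Put $F_1=F+re^*_{i,\emptyset}$. The functional $e^*_{i,\emptyset}$ is at least $3/4$ at every $w(i,c)$, and has modulus at most $1/4$ at every $w(j,c)$ with $j\neq i$. It follows that
$$|F_1|=\sup_cF_1(w(i,c))>|F|+\frac r4\geq\sup_{j\neq i,\ c}|F_1(w(j,c))| .$$
Take $0<\rho<r$ with $|F|+r/4+\rho/4<|F_1|$. Choose $m\geq n$ such that both $F_1(0,e_{i,s})$ and the $e_{i,s}$-coordinate of $h_i$ vanish whenever $s$ has length greater than $m$. Put $\eta=2^{-m-2}\rho$, and take a nest $b=(U_k)$ with $F_1(w(i,b))>|F_1|-\eta$. By hyperplane minimality there is $t=(U_1,\ldots,U_m,V)\in\Sigma$ such that $f\circ\varphi>f(\varphi(z_b))-\eta$ on $V$. Put $F_2=F_1+\rho e^*_{i,t}$. For $(i,c)\in[i,t]$ we have
$$F_2(w(i,c))=F_1(w(i,b))+f\big(\varphi(z_c)-\varphi(z_b)\big)+2^{-m-1}\rho>F_1(w(i,b))+\eta>|F_1|.$$
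Outside $[i,t]$ we have $|F_2(w(j,c))|\leq|F_1|$. Indeed, for $j=i$ the perturbation vanishes, and for $j\neq i$ this follows from the choice of $\rho$. Finally, $|F_2|\leq|F_1|+2^{-m-1}\rho$. Thus $F_2\in G_n$. Since $|F_2-F|\leq6r$ and the functionals $F$ considered are dense, $G_n$ is dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GC}]
We begin with two observations about a hyperplane minimal map $\varphi$ on a complete metric space. First, if a closed convex set contains $\varphi(z)$ for all $z$ in a dense subset of an open set $U$, then it contains $\varphi(U)$, by the separation theorem. So, by Baire's theorem, every nonempty open set contains another one on which $\varphi$ is bounded.

Second, call $\varphi$ \emph{cliquish} if, for every $\varepsilon>0$, every nonempty open set contains a nonempty open set $V$ with $\diam\varphi(V)\leq\varepsilon$. A cliquish map is norm continuous at the points of a dense $G_\delta$ set. Open subsets of complete metric spaces are completely metrizable, so ii) says precisely that all hyperplane minimal maps from complete metric spaces into $X$ are cliquish.

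\medskip

i)$\Rightarrow$ii) Passing to an open subset, we may assume that $\varphi:Z\to X$ is bounded. Then
$$\Phi(z)=\bigcap\{\overline{\operatorname{co}}^{\,w^*}\varphi(U):U\text{ open},\ z\in U\}$$
defines a $w^*$-cusco into $X^{**}$ with $\varphi(z)\in\Phi(z)$. We check that it is minimal. Suppose that $\Psi\subset\Phi$ is a $w^*$-cusco and that $\xi\in\Phi(z)\setminus\Psi(z)$. There are $f\in X^*$, $\alpha\in\mathbb R$ and an open set $U\ni z$ such that $\xi(f)>\alpha$ and $f<\alpha$ on $\Psi(U)$. Then $f\circ\varphi>\alpha$ at some point of $U$, hence on a nonempty open set $V\subset U$. So $f\geq\alpha$ on $\Phi(V)\supset\Psi(V)$, a contradiction. By i), $\Phi$ is single valued and norm upper semicontinuous at some point, and $\varphi$ is norm continuous there.

\medskip

ii)$\Rightarrow$i) Let $\Phi$ be a minimal $w^*$-cusco from a complete metric space into $X^{**}$, and let $\varphi(z)\in\Phi(z)\cap X$ for $z$ in a dense $G_\delta$ set $R$. If $U$ is open and $\Phi(U)$ meets a $w^*$-open half-space $H$, then $\Phi(V)\subset H$ for some nonempty open $V\subset U$. Otherwise, removing $H$ from the values of $\Phi$ on $U$ would give a smaller $w^*$-cusco. It follows that $\varphi$ is hyperplane minimal on the completely metrizable space $R$, and that $\Phi(U)\subset\overline{\operatorname{co}}^{\,w^*}\varphi(U\cap R)$ for every open $U$. So $\Phi$ is single valued and norm upper semicontinuous at each continuity point of $\varphi$. These points form a residual set.

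\medskip

ii)$\Rightarrow$iii) Bounded subsets of $\ell_2(\Gamma)$ have slices of arbitrarily small diameter. By the first observation, hyperplane minimal maps from complete metric spaces into $\ell_2(\Gamma)$ are therefore cliquish. Treating the two coordinates in turn, we see that the same holds for $X_1=X\oplus\ell_2(\Gamma)$.

Let $\psi$ be continuous and convex on an open convex set $\Omega\subset X_1^*$, and let $\varphi(f)\in X_1$ be a subgradient of $\psi$ at $f$, for $f$ in a dense $G_\delta$ subset $R$ of $\Omega$. We claim that $\varphi$ is hyperplane minimal. Let $U\subset\Omega$ be open, let $f\in U\cap R$, and suppose that $g(\varphi(f))>\alpha$. Fix $t>0$ with $f_1=f+tg\in U$. For $f'\in R$, monotonicity of the subdifferential gives
$$t\,g\big(\varphi(f')-\varphi(f)\big)\geq-\|f'-f_1\|\,\|\varphi(f')-\varphi(f)\| .$$
Subgradients are bounded near $f_1$, so $g(\varphi(f'))>\alpha$ for all $f'\in R$ close enough to $f_1$. This proves the claim.

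Hence $\varphi$ is norm continuous at a dense set of points $f\in R$. For such an $f$ and for $f'\in R$,
$$0\leq\psi(f')-\psi(f)-(f'-f)(\varphi(f))\leq\|f'-f\|\,\|\varphi(f')-\varphi(f)\|=o(\|f'-f\|).$$
As $R$ is dense and $\psi$ is continuous, $\psi$ is Fr\'echet differentiable at $f$.

\medskip

iii)$\Rightarrow$iv) The dual norm has a subgradient in the space at every norm attaining functional, so it has a point of Fr\'echet differentiability. By \v{S}mulyan's test, the unit ball has slices of arbitrarily small diameter.

\medskip

iv)$\Rightarrow$ii) Suppose that some hyperplane minimal map from a complete metric space into $X$ is not cliquish. Restrict it to a suitable open set on which it is bounded, give this set a complete metric, and multiply the map by a positive constant. We obtain a map as in Lemma \ref{nest}, so iv) fails.
\end{proof}

Condition ii) also tells us how large a space as in Theorem \ref{main} has to be.

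\begin{corollary}
Every Banach space of density character less than $2^{\aleph_0}$ is a GC space. If the continuum hypothesis fails, then $2^{\aleph_0}$ is the least density character of a space $X$ with the Daugavet property for which $\NA(X)$ is residual.
\end{corollary}

\begin{proof}
If $X$ is not GC, there are $Z$, $\varphi$ and $\varepsilon$ as in Lemma \ref{nest}. Given a nonempty open set $U$, there are $f\in S_{X^*}$, $\alpha\in\mathbb R$ and nonempty open sets $U_0,U_1\subset U$ with $f\circ\varphi<\alpha$ on $U_0$ and $f\circ\varphi>\alpha+\varepsilon$ on $U_1$. We may take $U_0$ and $U_1$ as small as we wish, with closures inside $U$. Iterating, we find $2^{\aleph_0}$ points of $Z$ whose images are at mutual distance at least $\varepsilon$. This proves the first assertion. The second follows from it, from Theorem \ref{GC} with $\Gamma=\emptyset$, and from Corollary \ref{cor}.
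\end{proof}

Two points are left open. We do not know whether the density character $\aleph_1$ can be reached in Corollary \ref{cor} under the continuum hypothesis. Nor do we know whether the Hilbert summand can be omitted in Theorem \ref{GC}. By that theorem, every DD space is GC if, and only if, the class of DD spaces is stable under direct sums with Hilbert spaces.

\end{document}
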